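\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\P}{\mathrm{P}}

\begin{document}

\title[Silting theory for gentle algebras]{Silting theory for gentle algebras via perpendicular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

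\begin{abstract}
The perfect complexes over a gentle algebra are described by graded curves on a marked surface. Chang and Schroll proved that silting reduction at an arc is modelled by the surface cut along that arc. We give a short proof without case distinctions. An embedded arc is an exceptional object, so the reduction is its perpendicular category, and the curves perpendicular to the arc are exactly the curves of the cut surface. We also shorten the proof of their description of silting mutation, and we treat reduction at pre-silting loops.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Gentle algebras arose in the tilting theory of quivers of types $A$ and $\widetilde A$ \cite{AH81,AS87}, and their derived categories are unusually well understood. The indecomposable complexes are listed in \cite{BM03} and the morphisms between them in \cite{ALP16}. In \cite{OPS18} both lists are expressed by curves and intersections on a marked surface. The same surfaces appear in the study of Fukaya categories \cite{HKK17,LP20}.

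Silting objects \cite{KV88} admit two basic operations, both due to Aihara and Iyama \cite{AI12}. Mutation replaces one summand, and reduction passes to the quotient by the thick subcategory of a pre-silting object. For gentle algebras, Chang and Schroll \cite{CS20} translated both operations to the surface. Our purpose is to give simpler proofs of their two theorems.

To state them, let $A$ be a gentle algebra with marked surface $(S,M)$, put $\K=K^b(\proj A)$, and write $\P_\alpha$ for the complex of a graded curve $\alpha$. A basic silting object of $\K$ is the sum $\P_\Delta$ over the arcs of a graded admissible dissection $\Delta$ \cite{APS19}. For $\gamma\in\Delta$, one obtains $\mu^\pm_\gamma(\Delta)$ by shifting $\gamma$ and sliding some of its ends along neighbouring arcs (Definition~\ref{def:mutation}).

\begin{maintheorem}[{\cite[Theorem 1]{CS20}}; Theorem \ref{thm:mutation}]\label{main:mutation}
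If $\P_\Delta$ is silting and $\gamma\in\Delta$, then $\mu^\pm_\gamma(\Delta)$ is a graded admissible dissection, its object is silting, and
\[
\P_{\mu^\pm_\gamma(\Delta)}\cong\mu^\pm_{\P_\gamma}(\P_\Delta).
\]
\end{maintheorem}

Let $(S_\gamma,M_\gamma)$ be obtained by cutting $S$ along an arc $\gamma$ and contracting each of the two copies of $\gamma$ to a marked point.

\begin{maintheorem}[{\cite[Theorem 3]{CS20}}; Theorems \ref{thm:reduction} and \ref{thm:loop}]\label{main:reduction}
Let $\gamma$ be a graded arc with $\P_\gamma$ pre-silting, and let $\overline\U$ be the orbit category of $\U=\K/\thick\P_\gamma$ under the shift.
\begin{enumerate}
\item The isomorphism classes of indecomposable objects of $\overline\U$ correspond bijectively to the arcs of $(S_\gamma,M_\gamma)$ together with the pairs formed by a closed curve of winding number zero in $(S_\gamma,M_\gamma)$ and a non-zero scalar.
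\item If $X$ and $Y$ correspond to $\alpha$ and $\beta$, then $\dim\Hom_{\overline\U}(X,Y)$ is the oriented intersection number $|\Int_{S_\gamma}(\alpha,\beta)|$.
\end{enumerate}
\end{maintheorem}

For two powers of one closed curve, the convention for $|\Int|$ in \cite{CS20} needs a correction, which is unrelated to cutting; see Remark~\ref{rem:convention}.

In \cite{CS20} the cut surface is defined, and Theorem~\ref{main:reduction} is proved, for $\gamma$ with distinct endpoints. That proof realises $\U$ as the subfactor category of Iyama and Yang \cite{IY18}. It lists the positions of an arc relative to $\gamma$, computes the orbit of the new shift functor for each position, and compares morphisms case by case. Chang, Jin and Schroll \cite{CJS22} later used dg resolutions to describe the quotient by arcs of a dissection through the graded gentle algebra of the cut surface. This gives more than Theorem~\ref{main:reduction}, but to recover the theorem one must change the dissection and then apply the geometric model for graded gentle algebras.

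We stay inside $\K$. If $\gamma$ has distinct endpoints, then $\P_\gamma$ is exceptional, so $\U$ is equivalent to the \emph{full triangulated subcategory} $\P_\gamma^\perp$. Its curves are those which receive no oriented intersection from $\gamma$, and these are the curves of $S_\gamma$. Neither the shift nor the morphisms need to be recomputed. The argument consists of Lemmas~\ref{lem:perp} and~\ref{lem:cut}, and its only input on gentle algebras is the description of objects and morphisms in $\K$. For loops, which the wording of the theorem allows, we add a separate argument. For Theorem~\ref{main:mutation} we move one end at a time and check one inequality.

The ingredients are known. Lemma~\ref{lem:perp} is classical \cite{Bo90}, and silting reduction was first studied for functorially finite thick subcategories, where the quotient is a perpendicular category \cite[Theorem 2.37]{AI12}. Decompositions given by an exceptional object are used for discrete derived categories in \cite{BPP17}. Closest to our viewpoint are \cite{CS22}, where surfaces are cut along exceptional arcs in order to complete exceptional sequences, and \cite{KS22}, on semiorthogonal decompositions for gentle algebras. Sliding an edge along its neighbours goes back to Kauer \cite{Ka98}; see also \cite{So23}. What we contribute is the short deduction of the two theorems.

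Section~\ref{sec:prelim} collects the background. Section~\ref{sec:triangles} constructs the triangle attached to a slide, and Sections~\ref{sec:mutation} and~\ref{sec:reduction} deal with mutation and reduction. The reduction theorem for distinct endpoints can be read directly after Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $k$ and write $\Hom^\bullet(X,Y)=\bigoplus_{i\in\mathbb Z}\Hom(X,Y[i])$.

\subsection{Marked surfaces}\label{sub:surfaces}
A \emph{marked surface} $(S,M)$ is a compact oriented surface with $\circ$-points and $\bullet$-points alternating on each boundary component, and with finitely many $\bullet$-punctures in the interior. Paths and homotopies avoid the punctures. An \emph{arc} is a non-contractible path between $\circ$-points, and a \emph{loop} is an arc whose endpoints agree. \emph{Closed curves} are non-contractible but need not be primitive. A \emph{curve} is an arc or a closed curve, up to homotopy and reversal. We fix an orientation of each primitive closed curve. Every closed curve carries a scalar in $k^*$, which we omit from the notation.

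An arc has two \emph{ends}, its germs at the endpoints, and $\bar h$ denotes the end opposite to $h$. The ends at a $\circ$-point are linearly ordered anticlockwise, and we write $h<h'$ if $h'$ follows $h$. Let $\alpha$ and $\beta$ be in minimal position. An \emph{angle} from $\alpha$ to $\beta$ is a pair $(h,h')$ of an end of $\alpha$ and an end of $\beta$ with $h<h'$. A \emph{crossing} is a transverse interior intersection of a branch of $\alpha$ with a branch of $\beta$. Thus a self-crossing counts twice if $\alpha=\beta$, and a power $\delta^m$ has $m$ branches for each branch of $\delta$.

We use the following standard description of minimal position; see for instance \cite[Section 1.2]{FM12}. Replace the punctures by boundary circles, and delete a finite set of boundary points containing the marked ones. Choose a complete hyperbolic metric with geodesic boundary in which the deleted points are ideal vertices. Such a metric exists on the surface of any gentle algebra. Then:
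\begin{itemize}
\item[(G)] Every curve has a unique geodesic representative, and geodesics are in minimal position. All drawings of two curves in minimal position have the same angles and the same number of crossings.
\end{itemize}

\begin{definition}\label{def:int}
The \emph{oriented intersections} from $\alpha$ to $\beta$ are their crossings and the angles from $\alpha$ to $\beta$. The \emph{oriented intersection number} $|\Int_S(\alpha,\beta)|$ is the number of these, increased by $1$ if $\alpha=\beta$ is an arc, and by $2\min(m,n)$ if $\alpha=\delta^m$ and $\beta=\delta^n$ are powers of one primitive closed curve and carry the same scalar.
\end{definition}

\begin{remark}\label{rem:convention}
This agrees with \cite[Definition 1.3]{CS20} except on pairs $\delta^m,\delta^n$. The value assigned there is $mn(2s+1)$, where $s$ is the number of double points of $\delta$. That value cannot be the dimension of $\Hom^\bullet$. For two simple regular Kronecker modules it equals $1$, while the dimension is $2$ if they are isomorphic and $0$ otherwise. Cutting preserves either expression, by the proof of Lemma~\ref{lem:cut}.
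\end{remark}

\subsection{Derived categories}
An \emph{admissible dissection} is a set of arcs without crossings which cuts $S$ into polygons containing one $\bullet$-point each. A gentle algebra $A$ determines a marked surface with an admissible dissection $\Delta_A$ \cite{OPS18}. The arcs $\ell\in\Delta_A$ index the indecomposable projectives $\P_\ell$, and an angle from $\ell$ to $\ell'$ gives a map $\P_\ell\to\P_{\ell'}$. The composite of $(h,h')$ and $(h',h'')$ is $(h,h'')$, and all other composites of two angles vanish.

Every arc $\alpha$ is homotopic to a unique reduced path $\ell_1\cdots\ell_r$ in the graph $\Delta_A$, and consecutive edges of this path meet in an angle. A \emph{grading} of $\alpha$ assigns integers $f_i$ to the $\ell_i$ so that each of these angles raises the value by one. The complex $\P_\alpha$ has $\P_{\ell_i}$ in degree $f_i$ and these angles as its differential. The \emph{degrees} $f(h)$ of the two ends of $\alpha$ are $f_1$ and $f_r$. The \emph{degree} of an angle $(h,h')$ between graded arcs is $f(h')-f(h)$. The graded arc $\alpha[n]$ is obtained by subtracting $n$ from every $f_i$.

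Closed curves are graded in the same way, using cyclic paths, and they admit a grading exactly when their winding number is zero. Any two gradings of a curve differ by a shift. A power $\delta^m$ with scalar $\lambda$ stands for the band complex with Jordan block $J_m(\lambda)$.

The geometric model of $\K=K^b(\proj A)$ is the following statement. It combines \cite{BM03} and \cite[Theorems 2.12 and 3.3, Remark 3.8]{OPS18} with \cite[Theorem B and Section 5]{ALP16} for non-primitive curves.

\begin{theorem}\label{thm:model}\leavevmode
\begin{enumerate}
\item The map $\alpha\mapsto\P_\alpha$ is a bijection from graded curves to isomorphism classes of indecomposable objects of $\K$, and $\P_{\alpha[n]}\cong\P_\alpha[n]$.
\item We have $\dim\Hom^\bullet(\P_\alpha,\P_\beta)=|\Int_S(\alpha,\beta)|$.
\item If $\alpha$ or $\beta$ is an arc, this space has a homogeneous basis indexed by the oriented intersections from $\alpha$ to $\beta$, together with the shifted identity if the underlying arcs agree. An angle gives a morphism of its own degree. The two morphisms given by a crossing, one in each direction, have degrees adding up to $1$.
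\end{enumerate}
\end{theorem}

\subsection{Silting objects and mutations}
An object $T\in\K$ is \emph{pre-silting} if $\Hom(T,T[i])=0$ for $i>0$, and \emph{silting} if moreover $\thick T=\K$. By Theorem~\ref{thm:model}(3), the arcs of a pre-silting object have no crossings, and their ends satisfy
\begin{equation}\label{eq:monotone}
h<h'\ \Longrightarrow\ f(h)\geq f(h').
\end{equation}
Every basic silting object has the form $\P_\Delta=\bigoplus_{\delta\in\Delta}\P_\delta$ for a graded admissible dissection $\Delta$ \cite[Theorem 3.2]{APS19}. Such a $\Delta$ is called a \emph{silting dissection}.

Let $T=X\oplus N$ be basic and silting, with $X$ indecomposable. The \emph{left mutation} $\mu^+_X(T)$ is the sum of $N$ and the cone of a minimal left $\add N$-approximation of $X$. The \emph{right mutation} $\mu^-_X(T)$ is dual. Both are silting \cite[Theorem 2.31]{AI12}. The indecomposable summands of any basic silting object form a basis of $K_0(\K)$ \cite[Theorem 2.27]{AI12}. Hence $N$ is not silting, that is, $X\notin\thick N$.

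\subsection{Silting reductions}
The \emph{silting reduction} at a pre-silting object $E$ is the Verdier quotient $\U=\K/\thick E$. Put
\[
E^\perp=\{Y\in\K:\Hom^\bullet(E,Y)=0\},\qquad {}^\perp E=\{X\in\K:\Hom^\bullet(X,E)=0\}.
\]
These are thick subcategories of $\K$.

\begin{lemma}\label{lem:perp}\leavevmode
\begin{enumerate}
\item If $Y\in E^\perp$ or $X\in{}^\perp E$, then $\Hom_\K(X,Y)\to\Hom_\U(X,Y)$ is bijective.
\item If $E$ is exceptional, that is $\Hom^\bullet(E,E)=k$, then the quotient functor restricts to a triangle equivalence $E^\perp\to\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\Hom_\U(X,Y)$ is the colimit of $\Hom_\K(X',Y)$ over the maps $X'\to X$ with cone in $\thick E$. If $Y\in E^\perp$, then $\Hom_\K(-,Y)$ inverts all such maps. The other case is dual.

(2) The functor is fully faithful by (1). For $X\in\K$, a homogeneous basis of the finite-dimensional space $\Hom^\bullet(E,X)$ defines a map $E'\to X$ from a finite sum of shifts of $E$. As $E$ is exceptional, $\Hom^\bullet(E,-)$ inverts this map. Its cone therefore lies in $E^\perp$, and it is isomorphic to $X$ in $\U$.
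\end{proof}

The \emph{orbit category} $\overline\U$ has the objects of $\U$ and the morphism spaces $\Hom^\bullet_\U(X,Y)$. For completeness we check that its indecomposables are the expected ones.

\begin{lemma}\label{lem:orbit}
Suppose that $\U$ is Hom-finite and Krull--Schmidt, and that $\Hom_\U(X,X[i])=0$ for each $X$ and $i\gg0$. Then the isomorphism classes of indecomposables of $\overline\U$ are the shift orbits of those of $\U$.
\end{lemma}

\begin{proof}
Decomposable objects stay decomposable. Let $X\in\U$ be indecomposable, and let $R=\Hom_\U^\bullet(X,X)$ vanish above degree $c$. No homogeneous element of non-zero degree is invertible, so $J=\rad R^0\oplus\bigoplus_{i\ne0}R^i$ is an ideal with $R/J=k$. In a non-zero product of homogeneous elements of $J$ of total degree $i$, all initial subproducts have degree in $[i-c,c]$. Each such degree occurs a bounded number of times, since $\rad R^0$ is nilpotent. Hence $\bigcap_nJ^n=0$, and $R$ has no idempotents other than $0$ and $1$.

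If indecomposables $X$ and $Y$ become isomorphic in $\overline\U$, then $1_X$ is a sum of composites $X\to Y[i]\to X$. One of them is invertible because $R^0$ is local, and so $X\cong Y[i]$.
\end{proof}

\section{Distinguished triangles on the surface}\label{sec:triangles}

Let $(h,g)$ be an angle from a graded arc $\alpha$ to a graded arc $\delta$. To \emph{slide $h$ along $\delta$} is to replace $\alpha$ by the concatenation $\alpha'$ of $\alpha$ and $\delta$ at these two ends, graded so that $\bar h$ keeps its degree. The next lemma is a case of \cite[Theorem 4.1]{OPS18}; compare \cite[Lemmas 2.3 and 2.4]{CS20}. We prove it directly.

\begin{lemma}\label{lem:slide}
If $(h,g)$ has degree $n$, then the new end of $\alpha'$ has degree $f(\bar g)+1-n$, and there is a distinguished triangle
\[
\P_\delta[n-1]\longrightarrow\P_{\alpha'}\longrightarrow\P_\alpha\longrightarrow\P_\delta[n].
\]
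\end{lemma}

\begin{proof}
In the universal cover of the punctured surface, $\Delta_A$ lifts to a tree. Its vertices lie on the boundary and are therefore cyclically ordered. Write $xy$ for the arc covered by the path between two vertices $x$ and $y$. If $x,y,z$ are distinct and in anticlockwise order, there are angles from $xy$ to $xz$ at $x$, from $xz$ to $yz$ at $z$, and from $yz$ to $xy$ at $y$. We claim that, for suitable gradings, these angles have degrees $0,0,1$ and there is a triangle
\[
\P_{xy}\longrightarrow\P_{xz}\longrightarrow\P_{yz}\longrightarrow\P_{xy}[1].
\]
The lemma is this claim for $xy=\alpha$, $xz=\delta[n]$ and $yz=\alpha'[1]$.

By rotation of triangles, the claim is invariant under cyclic permutations of $x,y,z$. Let $m$ be the vertex common to the three paths in the tree. If $m$ is one of the three points, we may assume $m=x$. Then $xy$ and $xz$ begin with different edges, which we place in degree $0$. The angle between these edges is a chain map $\P_{xy}\to\P_{xz}$. Up to signs, which can be absorbed in the summands, its cone is by definition $\P_{yz}$ with the asserted grading.

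Otherwise we may assume that $m,x,y,z$ are in anticlockwise order. The first case gives maps $\P_{mx}\to\P_{my}\to\P_{mz}$ with cones $\P_{xy}$ and $\P_{yz}$. Their composite is the map of the first case with cone $\P_{xz}$, so the octahedral axiom gives the triangle. Let $a,b,c$ be the degrees of the ends of $mx,my,mz$ at $x,y,z$. Then the ends of $xy$, $xz$ and $yz$ have degrees $(a-1,b)$, $(a-1,c)$ and $(b-1,c)$, as claimed.
\end{proof}

\section{Silting mutation}\label{sec:mutation}

\subsection{Mutation of silting dissections}
Let $\Delta$ be a silting dissection, let $\gamma\in\Delta$ have ends $h_1$ and $h_2$, and put $\Delta'=\Delta\setminus\{\gamma\}$. If some end of an arc of $\Delta'$ follows $h_i$, let $g_i$ be the first such end and $\gamma_i$ its arc. Call $h_i$ \emph{movable} if $g_i$ exists and $f(g_i)=f(h_i)$.

\begin{definition}\label{def:mutation}
The arc $\gamma_+$ is obtained from $\gamma$ by concatenating with $\gamma_i$ at each pair $(h_i,g_i)$ with $h_i$ movable. A moved end has degree $f(\bar g_i)$, and an unmoved end has degree $f(h_i)-1$. We put $\mu^+_\gamma(\Delta)=\Delta'\cup\{\gamma_+\}$. The right mutation $\mu^-_\gamma(\Delta)$ is defined in the same way, with the clockwise order and with $f(h_i)+1$ in place of $f(h_i)-1$.
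\end{definition}

This is \cite[Definition 3.1]{CS20}, whose cases (I), (II) and (III) are those of two, one and no movable ends. The proof below shows that the two prescribed degrees belong to one grading.

\subsection{The compatibility of mutations}

\begin{theorem}\label{thm:mutation}
The set $\mu^\pm_\gamma(\Delta)$ is a silting dissection with object $\mu^\pm_{\P_\gamma}(\P_\Delta)$. The exchange triangle of the left mutation has the form
\begin{equation}\label{eq:exchange}
\P_\gamma\stackrel{a}{\longrightarrow}\bigoplus_{h_i\text{ movable}}\P_{\gamma_i}\longrightarrow\P_{\gamma_+}\longrightarrow\P_\gamma[1].
\end{equation}
\end{theorem}

\begin{proof}
The duality $\Hom_A(-,A)$ replaces $A$ by $A^{\mathrm{op}}$, reverses the orientation of $S$ and negates all degrees. So it suffices to treat left mutation. Put $N=\P_{\Delta'}$.

Start from $\gamma[1]$, for which the angle $(h_i,g_i)$ at a movable end has degree $1$, and slide the movable ends one after the other. Draw each slide by turning just before the marked point and running alongside $\gamma_i$. No end of $\Delta'$ lies between $h_i$ and $g_i$. Hence the new arc does not cross $\Delta'$, and among the ends of $\Delta'$ its new end comes directly after $\bar g_i$. The new arc does not underlie a member of $\Delta'$, because by Lemma~\ref{lem:slide} its object is isomorphic to $\P_\gamma[1]\neq0$ in $\K/\thick N$. By (G), the drawing therefore shows its true angles with $\Delta'$. In particular, the angle needed for the second slide survives the first.

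By Lemma~\ref{lem:slide} with $n=1$, sliding $h_i$ produces an end of degree $f(\bar g_i)$ and a map $\P_{\alpha'}\to\P_\alpha$ with cone $\P_{\gamma_i}[1]$. So the result is $\gamma_+$. Since $\Hom(N,N[1])=0$, the octahedral axiom shows that the cone of the composite $\P_{\gamma_+}\to\P_\gamma[1]$ is the direct sum of these cones. This gives a triangle \eqref{eq:exchange}.

Let $g$ be an end of $\Delta'$ following an end of $\gamma_+$. If the latter was moved, then $g>\bar g_i$, and $f(g)\leq f(\bar g_i)$ by \eqref{eq:monotone}. If it was not, then $f(g)\leq f(g_i)\leq f(h_i)-1$. Thus every angle from $\gamma_+$ to $\Delta'$ has degree at most $0$, and $\Hom(\P_{\gamma_+},N[1])=0$ by Theorem~\ref{thm:model}(3). It follows that $a$ is a left $\add N$-approximation. It is minimal, since its cone has no non-zero summand in $\add N$.

Hence $N\oplus\P_{\gamma_+}$ is the left mutation of $\P_\Delta$. It is silting by \cite[Theorem 2.31]{AI12}, so its arcs form an admissible dissection by \cite[Theorem 3.2]{APS19}.
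\end{proof}

\section{Silting reduction}\label{sec:reduction}

Let $\gamma$ be a graded arc such that $E=\P_\gamma$ is pre-silting, and put $\U=\K/\thick E$. Fix a metric on $S$ as in Section~\ref{sub:surfaces}. The geodesic $\gamma$ does not cross itself. Cutting along it gives a possibly disconnected hyperbolic surface $S'$, whose geodesic boundary contains two copies of $\gamma$. The \emph{cut surface} $(S_\gamma,M_\gamma)$ is obtained by contracting each copy to a $\circ$-point. As in \cite{CS20}, the winding number of a closed curve of $S_\gamma$ is measured in $S$.

Until Section~\ref{sub:loops} we assume that $\gamma$ has distinct endpoints $p$ and $q$, which is the hypothesis of \cite[Section 4]{CS20}.

\subsection{Cutting the surface}
In $S'$ the point $p$ splits into two corners. The corner $p_-$ receives the ends which precede $\gamma$, and $p_+$ receives those which follow it. Likewise $q$ splits into $q_-$ and $q_+$. On leaving either endpoint along $\gamma$, one has the corner labelled $-$ on the right. So one copy of $\gamma$ joins $p_-$ to $q_+$, and the other joins $q_-$ to $p_+$.

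\begin{center}
\begin{tikzpicture}[scale=0.8]
\fill[gray!15] (0,0.25) rectangle (5,1.1);
\fill[gray!15] (0,-0.25) rectangle (5,-1.1);
\draw[thick] (0,1.1)--(0,0.25)--(5,0.25)--(5,1.1);
\draw[thick] (0,-1.1)--(0,-0.25)--(5,-0.25)--(5,-1.1);
\draw[fill=white] (0,-0.25) circle (0.1);
\draw[fill=white] (5,0.25) circle (0.1);
\node at (-0.55,0.3) {$p_+$}; \node at (-0.55,-0.35) {$p_-$};
\node at (5.6,0.3) {$q_-$}; \node at (5.6,-0.35) {$q_+$};
\node at (2.5,0.55) {$\gamma$}; \node at (2.5,-0.6) {$\gamma$};
\end{tikzpicture}
\end{center}

Contracting a boundary segment to one of its endpoints does not change a surface up to homeomorphism. We may therefore identify $(S_\gamma,M_\gamma)$ with $S'$, where \emph{$p_-$ and $q_-$ are marked and $p_+$ and $q_+$ are not}. The gluing map $S'\to S$ then sends each curve $\alpha$ of $S_\gamma$ to a curve $\iota\alpha$ of $S$.

\begin{lemma}\label{lem:cut}
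The map $\iota$ is a bijection from the curves of $S_\gamma$ to the curves $\beta$ of $S$ with $|\Int_S(\gamma,\beta)|=0$. It preserves oriented intersection numbers.
\end{lemma}

\begin{proof}
The condition says that the geodesic $\beta$ differs from $\gamma$, does not cross $\gamma$, and has no end in $p_+$ or $q_+$. Equivalently, $\beta$ is a geodesic of $S'$ which is closed or joins two marked $\circ$-points. By (G), applied to $S$ and to $S'$, this gives the bijection.

Both intersection numbers are thus computed from the same geodesics. These have the same crossings and, if closed, the same primitive roots. They also have the same angles, because each $\circ$-point of $S$ has exactly one marked preimage in $S'$.
\end{proof}

\subsection{A geometric model of silting reduction}

\begin{theorem}\label{thm:reduction}
The category $\U$ is triangle equivalent to the full additive subcategory of $\K$ whose indecomposable objects are the $\P_{\iota\alpha}$, for all curves $\alpha$ of $S_\gamma$ and all gradings of $\iota\alpha$. The map $\alpha\mapsto\P_{\iota\alpha}$ is a bijection from the arcs of $S_\gamma$, and its closed curves of winding number zero with their scalars, to the isomorphism classes of indecomposables of $\overline\U$. Moreover,
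\[
\dim\Hom_{\overline\U}(\P_{\iota\alpha},\P_{\iota\beta})=|\Int_{S_\gamma}(\alpha,\beta)|.
\]
\end{theorem}

\begin{proof}
Since $|\Int_S(\gamma,\gamma)|=1$, the object $E$ is exceptional. So $\U\simeq E^\perp$ by Lemma~\ref{lem:perp}. By Theorem~\ref{thm:model}(1) and (2), the indecomposables of $E^\perp$ are the $\P_\beta$ with $|\Int_S(\gamma,\beta)|=0$. By Lemma~\ref{lem:cut}, these are the $\P_{\iota\alpha}$. Passing to $\overline\U$ forgets the grading, by Lemma~\ref{lem:orbit}. Finally,
\[
\dim\Hom_{\overline\U}(\P_{\iota\alpha},\P_{\iota\beta})
=\dim\Hom^\bullet_\K(\P_{\iota\alpha},\P_{\iota\beta})
=|\Int_S(\iota\alpha,\iota\beta)|
=|\Int_{S_\gamma}(\alpha,\beta)|.\qedhere
\]
\end{proof}

\begin{remark}
Every arc of $S$ which becomes $\alpha$ after cutting and contracting is obtained from $\iota\alpha$ by sliding ends along $\gamma$. By Lemma~\ref{lem:slide} it defines the same object of $\overline\U$. So our bijection is the one constructed in \cite{CS20}.
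\end{remark}

\subsection{Reduction at a loop}\label{sub:loops}
We now supplement Theorem~\ref{thm:reduction} with the case excluded in \cite[Section 4]{CS20}. Let $\gamma$ be a loop at $p$ with ends $g_1<g_2$. After a shift we have $f(g_1)=0$ and $f(g_2)=d\leq0$, by \eqref{eq:monotone}.

In $S'$ the point $p$ splits into three corners $p_-$, $p_0$ and $p_+$, lying before, between and after the two ends. One copy of $\gamma$ joins $p_-$ to $p_+$ and contracts to a boundary point of $S_\gamma$. The other is a circle through $p_0$ and contracts to a $\circ$-puncture $o$; compare \cite{CJS22}. Arcs of $S_\gamma$ may end at $o$. Following the convention of \cite{CS20} for a shared puncture, we put $|\Int_{S_\gamma}(\alpha,\beta)|=\infty$ if both $\alpha$ and $\beta$ do so.

Since $E$ is no longer exceptional, we use \cite[Theorem 3.1]{IY18}. Its finiteness hypotheses hold because all spaces $\Hom^\bullet_\K$ are finite-dimensional. It states that the quotient functor induces an additive equivalence $\Z/[\add E]\simeq\U$, where
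\[
\Z=\{X\in\K:\Hom(X,E[i])=0=\Hom(E,X[i])\text{ for all }i>0\}.
\]
Thus $\U$ is Hom-finite and Krull--Schmidt, and its indecomposables correspond bijectively to those of $\Z$ other than $E$. We also have
\begin{equation}\label{eq:bounded}
\Hom_\U(X,Y[i])=0\quad\text{for }i\gg0.
\end{equation}
Indeed, let $X$ and $Y_0=Y$ lie in $\Z$, and let $Y_{i+1}$ be the cone of a left $\add E$-approximation of $Y_i$. Then $Y_i\in\Z$, and $Y_i\cong Y[i]$ in $\U$. For $i>0$ the long exact sequences give
\[
\Hom_\K(X,Y_i)/[\add E]\hookrightarrow\Hom_\K(X,Y_{i-1}[1])\cong\Hom_\K(X,Y[i]),
\]
and the last space vanishes for $i\gg0$.

\begin{theorem}\label{thm:loop}
Theorem~\ref{main:reduction} holds when $\gamma$ is a loop.
\end{theorem}

\begin{proof}
(1) Call an arc of $S$ \emph{essential} if it does not cross $\gamma$ and its image in $S_\gamma$ is not contractible. The other arcs which do not cross $\gamma$ are its powers. Their objects lie in $\thick E$, by Lemma~\ref{lem:slide} and induction.

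Every arc of $S_\gamma$ lifts to an essential arc. Two lifts differ by moving ends along the copies of $\gamma$ in $S'$, that is, by slides along $\gamma$ and their inverses. By Lemma~\ref{lem:slide}, such a slide does not change the object in $\U$. It changes the corner and the degree $t$ of the moving end by
\begin{equation}\label{eq:moves}
(p_-,t)\longmapsto(p_+,t+1+d),\qquad (p_0,t)\longmapsto(p_0,t+1-d).
\end{equation}

By Theorem~\ref{thm:model}(3), no curve crossing $\gamma$ gives an object of $\Z$, while every graded closed curve disjoint from $\gamma$ does. An essential graded arc gives an object of $\Z$ exactly when the degrees of its ends at $p$ satisfy
\[
t\geq0\ \text{ in }p_-,\qquad d\leq t\leq0\ \text{ in }p_0,\qquad t\leq d\ \text{ in }p_+.
\]
The moves \eqref{eq:moves} and their inverses bring any end into this range without affecting the other end. Hence every essential graded arc is indecomposable in $\U$. If two of them are isomorphic in $\U$, they become equal once both are moved into $\Z$, so they have the same image in $S_\gamma$. Together with \eqref{eq:bounded} and Lemma~\ref{lem:orbit}, this proves (1).

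(2) Suppose that $\beta$ does not end at $o$. Draw $\alpha$ and $\beta$ in minimal position in $S_\gamma$, and lift them to $S'$ using $p_-$ rather than $p_+$. The lifts are in minimal position, since homotopies in $S'$ descend to $S_\gamma$. By (G) they have the same crossings in $S$. They also have the same angles from $\alpha$ to $\beta$, because an end in $p_0$ never precedes an end in $p_-$. The lift of $\beta$ lies in $E^\perp$, so Lemma~\ref{lem:perp}(1) and Theorem~\ref{thm:model}(2) give the formula. If $\alpha$ does not end at $o$, use $p_+$ and ${}^\perp E$ instead.

Finally, let $\alpha$ and $\beta$ be essential graded arcs with ends $h$ and $h'$ in $p_0$, and let $X$ and $Y$ be their objects in $\U$. We must show that $\Hom^\bullet_\U(X,Y)$ is infinite-dimensional. Apply the inverse of the second move in \eqref{eq:moves} to $h'$ a total of $m$ times. This gives an arc representing $Y$, with an end $h'_m$ in $p_0$, and $n_m=f(h'_m)-f(h)$ tends to $-\infty$.

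If $h=h'_m$, then $X\cong Y[n_m]$. Otherwise the two ends form an angle, and Lemma~\ref{lem:slide} gives a map $X\to Y[n_m]$ or $Y\to X[-n_m]$ whose cone is an arc not crossing $\gamma$. By the first part, this cone is zero or indecomposable in $\U$, so the map is non-zero in $\U$. For large $m$, \eqref{eq:bounded} rules out the second direction. Hence $\Hom_\U(X,Y[n_m])\neq0$ for all large $m$.
\end{proof}

\begin{thebibliography}{HKK17}

\bibitem[AI12]{AI12} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem[APS19]{APS19} C.~Amiot, P.-G.~Plamondon and S.~Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, Selecta Math. (N.S.) \textbf{29} (2023); arXiv:1904.02555. Theorem numbers as cited in \cite{CS20}.

\bibitem[ALP16]{ALP16} K.~K.~Arnesen, R.~Laking and D.~Pauksztello, \emph{Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra}, J. Algebra \textbf{467} (2016), 1--46.

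\bibitem[AH81]{AH81} I.~Assem and D.~Happel, \emph{Generalized tilted algebras of type $A_n$}, Comm. Algebra \textbf{9} (1981), 2101--2125.

\bibitem[AS87]{AS87} I.~Assem and A.~Skowro\'nski, \emph{Iterated tilted algebras of type $\widetilde A_n$}, Math. Z. \textbf{195} (1987), 269--290.

\bibitem[BM03]{BM03} V.~Bekkert and H.~A.~Merklen, \emph{Indecomposables in derived categories of gentle algebras}, Algebr. Represent. Theory \textbf{6} (2003), 285--302.

\bibitem[Bo90]{Bo90} A.~I.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[BPP17]{BPP17} N.~Broomhead, D.~Pauksztello and D.~Ploog, \emph{Discrete derived categories I: homomorphisms, autoequivalences and t-structures}, Math. Z. \textbf{285} (2017), 39--89.

\bibitem[CJS22]{CJS22} W.~Chang, H.~Jin and S.~Schroll, \emph{Recollements of partially wrapped Fukaya categories and surface cuts}, arXiv:2206.11196.

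\bibitem[CS20]{CS20} W.~Chang and S.~Schroll, \emph{A geometric realization of silting theory for gentle algebras}, arXiv:2012.12663. We refer to the arXiv text.

\bibitem[CS22]{CS22} W.~Chang and S.~Schroll, \emph{Exceptional sequences in the derived category of a gentle algebra}, arXiv:2205.15830.

\bibitem[FM12]{FM12} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[HKK17]{HKK17} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 247--318.

\bibitem[IY18]{IY18} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

\bibitem[Ka98]{Ka98} M.~Kauer, \emph{Derived equivalence of graph algebras}, Contemp. Math. \textbf{229} (1998), 201--213.

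\bibitem[KV88]{KV88} B.~Keller and D.~Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A \textbf{40} (1988), 239--253.

\bibitem[K\v S22]{KS22} J.~Kop\v{r}iva and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Semiorthogonal decompositions for bounded derived categories of gentle algebras}, arXiv:2209.14496.

\bibitem[LP20]{LP20} Y.~Lekili and A.~Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. \textbf{376} (2020), 187--225.

\bibitem[OPS18]{OPS18} S.~Opper, P.-G.~Plamondon and S.~Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659. Theorem numbers as cited in \cite{CS20}.

\bibitem[So23]{So23} V.~Soto, \emph{Generalized Kauer moves and derived equivalences of Brauer graph algebras}, arXiv:2305.06019.

\end{thebibliography}

\end{document}
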